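\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathsf{A}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Generic mixing for the 2D Euler equations]{Generic mixing and loss of compactness for the two-dimensional Euler equations in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\v{S}ver\'ak conjectured that a generic solution of the two-dimensional Euler equations with bounded vorticity has an orbit which is not precompact in $L^2$. We prove a strong form of this statement for flows of finite enstrophy past a periodic array of obstacles. For a residual set of data in the $L^2$ topology, with no condition of size, sign or symmetry, the vorticity tends to zero in $H^{-1}$ along a set of times of upper density one. Thus all of the enstrophy moves to infinite frequency along these times. We also show that generic solutions lose compactness, even modulo translations, in the half-plane, and in the infinite channel for an open dense set of far-field shear profiles. In the half-plane this holds for every analytic datum with nonzero circulation.
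\end{abstract}

\maketitle

\section{Introduction}
An ideal incompressible fluid in a planar domain obeys the Euler equations
\begin{equation}\label{euler}
\partial_t v+v\cdot\nabla v+\nabla P=0,\qquad \nabla\cdot v=0,
\end{equation}
with $v$ tangent to the boundary. The vorticity $\omega=\curl v$ is transported by the flow, and solutions with bounded vorticity exist for all time \cite{Yu}. The enstrophy $\|\omega\|_{L^2}^2$ is conserved, but in experiments a part of it passes to ever finer scales and leaves a simpler state behind. \v{S}ver\'ak \cite{Sv} proposed that this is the rule: for generic bounded initial vorticity, the orbit $\{\omega(t)\}$ should not be precompact in $L^2$. See \cite{DE} for the conjecture and for its companion due to Shnirelman \cite{Sh}.

Loss of compactness by mixing is known for small Gevrey perturbations of monotone shear flows \cite{BM,IJ,MZ}. For large data, the long time behavior has been described within the class of scale-invariant solutions \cite{EMS,Su}. Alazard and Said \cite{AS} proved that the gradient of the vorticity is generically unbounded. This does not decide the conjecture, since a gradient can grow on sets of vanishing area.

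In an infinite channel, Guo and Luo \cite{GL} showed that a non-stagnant shear flow of small curvature carries small perturbations to infinity. Huang, Xie and Zhang \cite{HXZ} asked whether this relaxation survives for large perturbations, and studied its stationary obstructions. Steady flows with speed bounded below are shear flows \cite{HN}. Nevertheless, it is shown in \cite{HXZ} that many non-stagnant profiles are the far field of a smooth non-shear steady state, while for a dense set of profiles no such state is analytic. So not every large solution relaxes, and one is led to the following question.

\begin{question}\label{q}
Does a generic solution of arbitrary size lose compactness? If so, does its enstrophy reach arbitrarily small scales, or is it only carried away?
\end{question}

\subsection{Main results}
Let $O\subset(0,1)^2$ be a closed set bounded by a smooth Jordan curve, and let
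\[
D=\R^2\setminus\bigcup_{k\in\Z^2}(O+k).
\]
A continuous vector field on $\overline D$ is called \emph{admissible} if it is divergence free, is tangent to $\partial D$, and has zero circulation around each obstacle. The phase space is
\[
\X=\big\{v\text{ admissible}:\ v=o(|z|)\text{ at infinity},\ \ \omega=\curl v\in L^2(D),\ \ |\omega|\le1\big\},
\]
with the distance $\|\omega-\tilde\omega\|_{L^2(D)}+\|v-\tilde v\|_{L^2(D\cap(0,1)^2)}$. It is a Baire space. The bound $|\omega|\le1$ only fixes the unit of time. Vorticities are extended by zero to $\R^2$.

By a solution we mean a solution of \eqref{euler} which is not driven by a pressure gradient at infinity; see Definition~\ref{def}. If $\omega_0$ has compact support, this is the Yudovich solution with $v(t)-v(0)\in L^2$. Every datum in $\X$ has a global solution.

\begin{theorem}\label{main}
There is a dense $G_\delta$ subset of $\X$ such that, for every datum in it, the solution is unique, $\omega_0\neq0$, and
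\begin{equation}\label{mix}
\liminf_{T\to\infty}\frac1T\int_0^T\|\omega(t)\|_{H^{-1}(\R^2)}^2\,dt=0.
\end{equation}
In particular, $\{\omega(t)\}_{t\ge0}$ is not precompact in $L^2$, even modulo translations.
\end{theorem}

The second result concerns the half-plane and the channel. There we say that an orbit is \emph{precompact modulo translations} if $\{\omega(t,\cdot+X(t)e_1)\}_{t\ge0}$ is precompact in $L^2$ for some function $X$. In the channel $\R\times(-1,1)$ we fix $U\in C^2([-1,1])$ and write $v=U(y)e_1+\nabla^\perp\Delta^{-1}\omega$, with Dirichlet conditions for $\Delta$. The total vorticity is then $q=\omega-U'(y)$. Let $q_+$ and $q_-$ be the maximum and minimum of $-U'$, and let $I_\pm$ be the convex hull of $\{U(y):-U'(y)=q_\pm\}$.

\begin{theorem}\label{second}
\textup{(i)} In the half-plane, let $\omega_0\in L^1\cap L^\infty$. If $\int\omega_0\ne0$ and $\{\omega_0\neq0\}$ has infinite area, then the orbit is not precompact modulo translations. These data form a dense $G_\delta$ subset of $L^1\cap L^\infty$.

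\textup{(ii)} In the channel, let $\omega_0\in L^2\cap L^\infty$ be such that $\{q_0>q_+\}$ and $\{q_0<q_-\}$ have infinite area. These data form a dense $G_\delta$ subset of $L^2\cap L^\infty$. If $U>0$, the orbit is not precompact in $L^2$. If $I_+\cap I_-=\emptyset$, it is not precompact modulo translations.
\end{theorem}

Some comments on these statements follow.

\begin{remark}
The $H^{-1}$ norm is translation invariant, and $\|\omega(t)\|_{L^2}$ is constant. Hence \eqref{mix} says that, along a set of times of upper density one, all of the enstrophy leaves every bounded range of frequencies. No coherent vortex survives anywhere along these times. So both parts of Question~\ref{q} have a positive answer in $D$. To our knowledge, this is the first domain in which generic bounded vorticity is shown to mix. The perturbations in the proof are small in every $H^k(D)$, so the same proof applies to the phase space of vorticities in $H^k(D)$, $k\ge2$.
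\end{remark}

\begin{remark}
The condition $I_+\cap I_-=\emptyset$ is open in $C^2$. It is dense, because it holds when $U'$ has one maximum point and one minimum point and $U$ takes different values there. Part (i) applies to every analytic $\omega_0\in L^1\cap L^\infty$ with nonzero circulation, while compactly supported travelling vortices do exist. This is a dynamical counterpart of the contrast between analytic and smooth steady states in \cite{HXZ}.
\end{remark}

\begin{remark}[Scope]
\v{S}ver\'ak's conjecture was posed for bounded domains, and it remains open there. Our proofs use that the domain is unbounded. Flows of finite energy are dense in $\X$ (Remark~\ref{energy}), but the distance on $\X$ controls neither the energy nor the velocity at infinity, and Theorem~\ref{main} depends on this. Theorem~\ref{second}(ii) concerns perturbations of finite energy, but Theorem~\ref{second} answers only the first part of Question~\ref{q}.
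\end{remark}

\subsection{Ideas of the proofs}
By Baire's theorem, which is also the framework of \cite{AS}, it is enough to mix a given vortex by an arbitrarily small change of the datum. A small change acts only after a long time, and nothing is known about the vortex at that time. The mechanism must therefore work whatever the vortex has become.

A fast potential flow through the array is such a mechanism. The obstacles delay different streamlines by different amounts, as in Darwin's drift \cite{Da}, so any set of finite area is dispersed. Passing to the limit of a strong flow is familiar for passive scalars \cite{CKRZ}.

To produce the fast flow, we impose a stream of speed $n$ at infinity and cancel it near the origin by $N\gg n^2$ nested layers of vorticity. Since points have zero capacity in the plane, the layers have enstrophy only $n^2/N$. The main difficulty is to prove that this shield breaks down. The layers evolve nonlinearly for far longer than their turnover times, and might regroup around the vortex.

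We do not follow their evolution. Instead we compare two processes indexed by the scale: the velocity induced at a given particle by the larger layers, and the mean velocity of that particle. The first has bounded variation and the second is a martingale. A layer can change the first only if it travels with the particle, and this ties the two processes together. A martingale cannot follow such a drift, so the particle feels the full stream for most of the time.

Theorem~\ref{second} is more elementary. If an orbit is precompact modulo translations, all sets that carry vorticity move at the same mean speed. The mean speed of a set of large area can be computed, and this gives a contradiction.

\subsection{Organization of the paper}
Section~\ref{s2} proves Theorem~\ref{main}, assuming the existence of the strong stream. That stream is constructed in Section~\ref{s3}. Section~\ref{s4} proves Theorem~\ref{second}. Appendix~\ref{aA} treats the Biot--Savart law in $D$, and Appendix~\ref{aB} treats the Cauchy problem.

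\section{Generic mixing in the perforated plane}\label{s2}
We write $z=(x,y)$, $z^\perp=(-y,x)$, $\nabla^\perp=(-\partial_y,\partial_x)$ and
\[
\|f\|_*=\|f\|_{L^2}+\|f\|_{L^4},\qquad m(\delta)=\sqrt{\log(1+\delta)}.
\]
Let $Q=D/\Z^2$ be the fluid cell. Its closure $\overline Q$ is a compact surface with boundary $\partial O$.

\subsection{Formulation of the problem}
For $V\in\R^2$, minimize the Dirichlet energy on the cell among functions $\Psi$ which are constant on $O$ and for which $\Psi+|Q|V^\perp\cdot z$ is periodic. Call the minimizer $\Psi_V$, normalized to be linear in $V$. Then $u_V=\nabla^\perp\Psi_V$ is the periodic, admissible, irrotational field whose average over $Q$ is $V$. It is smooth on $\overline D$.

Since the circulations vanish, $u_V=\nabla\Theta_V$, where $\Theta_V-\A V\cdot z$ is periodic for some matrix $\A$. From $\int_Qu_V\cdot u_W=|Q|\,\A V\cdot W$ we see that $\A$ is symmetric and positive definite. Let $K$ be the Biot--Savart kernel of the system
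\[
\nabla\cdot b=0,\qquad \curl(\A b)=\omega\qquad\text{in }\R^2 .
\]
It is smooth away from $0$ and homogeneous of degree $-1$. For a vector field $b$ we write $u_b(z)=u_{b(z)}(z)$.

\begin{proposition}\label{BS}
Let $\omega\in L^2\cap L^\infty(D)$ and $b(0)\in\R^2$, and set
\begin{equation}\label{bdef}
b(z)=b(0)+\int[K(z-w)-K(-w)]\,\omega(w)\,dw .
\end{equation}
There is an admissible field $v$ with vorticity $\omega$, linear in $(b(0),\omega)$, such that $v-u_b\in L^2$ and
\begin{equation}\label{two}
|v(z)-u_b(z)|\le C\|\omega\|_*,\qquad |b(z)-b(z')|\le C\|\omega\|_*\,m(|z-z'|).
\end{equation}
Near each $z$, the field $v$ is log-Lipschitz with constant $C(|b(z)|+\|\omega\|_{L^2\cap L^\infty})$. The map $(b(0),\omega)\mapsto v$ is a homeomorphism from $\R^2\times\{\omega\in L^2(D):|\omega|\le1\}$ onto $\X$.
\end{proposition}

We call $b$ the \emph{mean stream} of $v$. Every $v\in C([0,\infty);\X)$ has a global flow $\Phi_t$ of area-preserving homeomorphisms of $\overline D$.

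\begin{definition}\label{def}
A \emph{solution} is a map $v\in C([0,\infty);\X)$ such that $\omega(t)=\omega_0\circ\Phi_t^{-1}$ and
\begin{equation}\label{law}
b(t,z)=b_0(z)+\int[K(z-\Phi_ta)-K(z-a)]\,\omega_0(a)\,da .
\end{equation}
\end{definition}

Transport of vorticity with constant circulations is equivalent to \eqref{euler}. Condition \eqref{law} only fixes the vector $b(t,0)$. It excludes a pressure gradient at infinity, which would add an arbitrary field $u_{V(t)}$. If $\omega_0$ has compact support, \eqref{law} says that $b(t)=V+K*\omega(t)$ with $V$ independent of time.

\begin{proposition}\label{WP}
Every datum in $\X$ has a solution, and it is unique if $\omega_0$ has compact support. If $v^k$ are solutions and $v^k(0)\to v_0$ in $\X$, then a subsequence converges in $C_{\rm loc}([0,\infty);\X)$ to a solution with datum $v_0$.
\end{proposition}

These two propositions are proved in the appendices. The key step is the next one, which is proved in Section~\ref{s3}.

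\begin{proposition}[Existence of a strong stream]\label{wind}
Let $v_*\in\X$ have compactly supported vorticity, and let $e$ be a unit vector of irrational slope. There are data $v^n_0\to v_*$ in $\X$ with compactly supported vorticity, and times $T_n\to\infty$, such that for every $a\in D$,
\[
\frac1{T_n}\int_0^{T_n}\dist\Big(\frac{b^n(t,\Phi^n_ta)}{n},\,[1,\infty)e\Big)\,dt\longrightarrow0 .
\]
Moreover $|b^n|\le Cn$ for large $n$, where $C$ depends only on $O$.
\end{proposition}

\subsection{Dynamics of the potential flows}
If $\sigma$ is a probability measure on $\overline Q$ which is invariant under the flow of $u_V$, we call $\int u_V\,d\sigma$ its \emph{drift}.

\begin{lemma}\label{pot}
Let $V\ne0$, and let $\sigma$ be an invariant probability measure of $u_V$.
\begin{enumerate}
\item The drift of $\sigma$ is $\lambda V$ with $0\le\lambda\le C$. If $\sigma$ is absolutely continuous, then $\lambda>0$.
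\item If $V$ has irrational slope, then $\lambda\le1$, with equality if $\sigma$ is absolutely continuous.
\item For almost every pair of points of $D$, the distance between their trajectories under $u_{e_1}$ tends to infinity.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1. The direction of the drift.} We have $\int u_V\cdot\nabla\phi\,d\sigma=0$ for every smooth $\phi$ on $\overline Q$. Apply this to the periodic parts of $\Psi_V$ and $\Theta_V$. The drift $M$ then satisfies
\[
V^\perp\cdot M=0,\qquad \A V\cdot M=\int|u_V|^2\,d\sigma .
\]
The zeros of $u_V$ in $Q$ are isolated, so (1) follows.

\textbf{Step 2. The slit map.} We use the classical conformal map onto a parallel slit domain. The function $f=\Theta_V-i\Psi_V$ is holomorphic in $D$, and $|f'|=|u_V|$. It is the sum of a periodic function and the linear map $Lz=(\A V\cdot z,\,|Q|V^\perp\cdot z)$, and $\det L>0$. Hence $f$ maps $\overline Q$ into the torus $\mathbb T'=\R^2/L\Z^2$, and $S=f(\partial O)$ is a horizontal segment.

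Extend $f$ continuously to $O$ with values in $S$. The resulting map of tori has degree one. So every point of $\mathbb T'\setminus S$ has exactly one preimage, and $f'\ne0$ there.

For smooth $\phi$ on $\mathbb T'$ we have $u_V\cdot\nabla(\phi\circ f)=|u_V|^2(\partial_1\phi)\circ f$. Thus $f_*(|u_V|^2\sigma)$ is invariant under horizontal translations. If $V$ has irrational slope, these translations are dense in $\mathbb T'$, and the measure is a multiple of the area. The Jacobian of $f$ is $|u_V|^2$. It follows that $\sigma$ is the sum of $\lambda\,dz/|Q|$, for some $\lambda\in[0,1]$, and a measure carried by the zeros of $u_V$. This proves (2).

\textbf{Step 3. The horizontal stream.} Let $V=e_1$. The horizontal lines of $\mathbb T'$ are now circles. Except for the one containing $S$, their preimages are closed orbits, which fill $Q$ up to a null set. The orbit at height $\eta$ advances by $e_1$ in the time
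\[
\mathcal T(\eta)=\oint|(f^{-1})'(\xi+i\eta)|^2\,d\xi .
\]
This function is real analytic on an open interval.

Suppose that $\mathcal T$ is constant. Letting $\eta$ tend to the height of $S$, we obtain a non-contractible closed orbit whose image contains $S$. It avoids $\partial O$, which is invariant and contractible. By the open mapping theorem, a small neighborhood of this orbit covers a neighborhood of $S$. Then some points of $\mathbb T'\setminus S$ have one preimage near the orbit and another near $\partial O$, a contradiction.

Hence the level sets of $\mathcal T$ are discrete, and almost every pair of points has two different mean speeds $1/\mathcal T$. This proves (3).
\end{proof}

\subsection{Proof of the mixing theorem}
\begin{lemma}\label{dense}
Let $v_*\in\X$ have compactly supported vorticity $\omega_*$. There are data $v_0^k\to v_*$ with compactly supported vorticity, and times $T_k\to\infty$, such that
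\[
\frac1{T_k}\int_0^{T_k}\|\omega^k(t)\|^2_{H^{-1}}\,dt\to0 .
\]
\end{lemma}

\begin{proof}
Let $E=\{\omega_*\ne0\}$. Apply Proposition~\ref{wind} to irrational directions tending to $e_1$. Dominated convergence and a diagonal choice give data $v_0^k\to v_*$, numbers $n_k\to\infty$ and times $T_k\to\infty$ such that $|b^k|\le Cn_k$ and
\begin{equation}\label{near}
\frac1{T_k}\int_0^{T_k}\!\!\int_{E_t}\dist\big(b^k(t,z)/n_k,\,[1,\infty)e_1\big)\,dz\,dt\to0,\qquad E_t=\Phi_t^k(E).
\end{equation}
Set $\alpha=\max\{1,\,b^k\cdot e_1/n_k\}$. On $Y=(\overline D\times\overline D)/\Z^2$, with the diagonal action, define measures $\pi_k$ by
\[
\int\phi\,d\pi_k=\frac1{T_k}\int_0^{T_k}\!\!\iint_{E_t\times E_t}\alpha(t,z)\,\phi(z,z')\,dz\,dz'\,dt .
\]
Their masses are bounded. We show that every vague limit $\pi$ is zero.

\textbf{Step 1. Invariance.} Let $\phi\in C^1(Y)$ be supported in $\{|z-z'|\le R\}$. By \eqref{two}, on this set,
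\[
\Big|\frac{v^k(z)}{n_k}-\alpha(t,z)u_{e_1}(z)\Big|+\Big|\frac{v^k(z')}{n_k}-\alpha(t,z)u_{e_1}(z')\Big|\le C\dist\Big(\frac{b^k(t,z)}{n_k},[1,\infty)e_1\Big)+o(1).
\]
Differentiate the bounded quantity $\iint_{E_t\times E_t}\phi$ in time, integrate over $[0,T_k]$, and divide by $n_kT_k$. By \eqref{near},
\[
\int\big(u_{e_1}(z)\cdot\nabla_z\phi+u_{e_1}(z')\cdot\nabla_{z'}\phi\big)\,d\pi=0 .
\]
So $\pi$ is a finite invariant measure for the flow of $u_{e_1}$ on pairs.

\textbf{Step 2. Absolute continuity.} Let $B\subset Y\cap\{|z-z'|<R\}$ be open. For $l\in\Z^2$ let $s_l$ be the area of the part of $E_t$ within distance $R+2$ of $l$. The pairs in $E_t\times E_t$ which project into $B$ have measure at most
\[
\sum_l\min\{|B|,s_l^2\}\le|B|^{1/2}\sum_ls_l\le C_R|E|\,|B|^{1/2}.
\]
Hence $\pi(B)\le C_R|E||B|^{1/2}$, and $\pi$ is absolutely continuous. Lemma~\ref{pot}(3) and the Poincar\'e recurrence theorem now give $\pi=0$.

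\textbf{Step 3. The $H^{-1}$ norm.} Let $J>0$ be the kernel of $(1-\Delta)^{-1}$. For $R>1$,
\[
\|\omega_*\circ(\Phi^k_t)^{-1}\|_{H^{-1}}^2\le|E|\int_{|w|\notin[1/R,R]}J(w)\,dw+C_R\big|\{(z,z')\in E_t\times E_t:|z-z'|\le R\}\big| .
\]
The first term is small for large $R$. The time average of the second tends to zero, since $\alpha\ge1$ and $\pi_k\to0$ vaguely. Finally, $\omega^k(t)$ differs from $\omega_*\circ(\Phi_t^k)^{-1}$ by $\|\omega_0^k-\omega_*\|_{L^2}=o(1)$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $l\ge1$, let $\mathcal O_l$ be the set of data with the following two properties.
\begin{itemize}
\item Any two solutions are at distance less than $1/l$ in $C([0,l];\X)$.
\item There is $T>l$ such that every solution has $\frac1T\int_0^T\|\omega(t)\|_{H^{-1}}^2dt<1/l$.
\end{itemize}
By the compactness statement in Proposition~\ref{WP}, $\mathcal O_l$ is open. Data with compactly supported vorticity are dense in $\X$ by Proposition~\ref{BS}, and they have unique solutions. So $\mathcal O_l$ is dense by Lemma~\ref{dense}. The required set is $\{\omega_0\ne0\}\cap\bigcap_l\mathcal O_l$.

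For a datum in this set, there are times $t_k\to\infty$ with $\|\omega(t_k)\|_{H^{-1}}\to0$. Any translates of $\omega(t_k)$ then tend weakly to zero, while their $L^2$ norm is a positive constant. They have no convergent subsequence.
\end{proof}

\section{Construction of the strong stream}\label{s3}
This section proves Proposition~\ref{wind}. The symbol $o(1)$ refers to $n\to\infty$, and is uniform in the index $j$ below.

\subsection{The perturbation}
Set
\[
N=n^4,\qquad r_j=n^{2j}\quad(1\le j\le N),\qquad \tau_j=n^{2j+1}\quad(0\le j\le N).
\]
Thus $\tau_{j-1}=r_j/n$ and $\tau_j=nr_j$. Choose $G\in C_c^\infty(\{1<|z|<2\})$, depending linearly on $e$, with $(K*G)(0)=-e$. The $j$-th \emph{layer} is
\[
g_j(z)=\frac{\mathbf 1_D(z)}{|Q|\,N\,r_j}\,G\Big(\frac z{r_j}\Big).
\]
It is supported in $A_j=D\cap\{r_j<|z|<2r_j\}$. Put $\beta=e+\sum_jK*g_j$. A Riemann sum gives $(K*g_j)(0)=-e/N+O(1/(Nr_j))$, and the sets $A_j$ are disjoint. Therefore
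\begin{equation}\label{small}
|\beta(0)|+\Big\|\sum_jg_j\Big\|_{L^2\cap L^\infty}\le CN^{-1/2}=Cn^{-2}.
\end{equation}
Let $v_0^n$ have vorticity $\omega_*+n\sum g_j$ and mean stream $b_*+n\beta$. For large $n$ the layers avoid the support of $\omega_*$. So $v_0^n\in\X$, and $v_0^n\to v_*$. We take $T_n=\tau_N/n$.

\begin{remark}\label{energy}
Estimate \eqref{small} holds for every direction $e$. Hence an arbitrarily small perturbation removes the stream at infinity from a datum with compactly supported vorticity. A wide, weak annulus of vorticity then removes the total circulation, after which $b$ and $v$ lie in $L^2$. So flows of finite energy are dense in $\X$, and in each of the open sets $\mathcal O_l$.
\end{remark}

From now on we divide the velocity by $n$, multiply time by $n$, and drop the index $n$. The time interval becomes $[0,\tau_N]$. Let $b^j(t)=K*(g_j\circ\Phi_t^{-1})$. By \eqref{law} and \eqref{two}, uniformly in time and space,
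\begin{equation}\label{split}
b=e+\sum_{j=1}^Nb^j+o(1),\qquad v=u_b+o(1).
\end{equation}

\begin{lemma}\label{layers}
We have $|b^j|\le C/N$, and hence $|b|+|v|\le C$. For $R\ge1$ and any measurable set $F$,
\begin{align}
|b^j(t,z)|&\le\frac CN\Big(\frac1R+\frac{|\Phi_t(A_j)\cap B(z,Rr_j)|^{1/2}}{r_j}\Big),\label{l1}\\
\int_F|b^j(t,z)|\,dz&\le\frac CN\,r_j|F|^{1/2},\label{l2}\\
|b^j(t,z)-b^j(t',z')|&\le\frac CN\Big(\frac{|t-t'|+|z-z'|}{r_j}\Big)^{1/2}.\label{l3}
\end{align}
\end{lemma}

\begin{proof}
The function $g_j\circ\Phi_t^{-1}$ is bounded by $C/(Nr_j)$ and vanishes outside a set of area $Cr_j^2$. Also $\int_F|K(z-w)|\,dw\le C|F|^{1/2}$. These facts give the uniform bound, \eqref{l1} and \eqref{l2}. In particular, all particles have bounded speed.

For \eqref{l3}, write $b^j(t,z)=\int K(z-\Phi_ta)g_j(a)\,da$ and apply the kernel bound \eqref{kernel} with $\delta=|z-z'|+C|t-t'|$. Then use H\"older's inequality, with $\|\kappa_\delta\|_{L^{4/3}}=C\delta^{1/2}$ and $\|g_j\|_{L^4}\le CN^{-1}r_j^{-1/2}$.
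\end{proof}

\subsection{Two processes along a trajectory}
Fix a trajectory $z(t)=\Phi_t(a_0)$. Let $\langle\cdot\rangle$ denote the average over $[0,\tau_N]$. Let $\mathcal P_j$ be the partition of this interval into intervals of length $\tau_j$, and let $\mathbb E_j$ denote averaging over each interval of $\mathcal P_j$. The first process is the mean velocity
\[
M_j=\mathbb E_j\dot z .
\]
Its increments are orthogonal, so
\begin{equation}\label{orth}
\sum_{j=1}^N\big\langle|M_{j-1}-M_j|^2\big\rangle\le\langle|\dot z|^2\rangle\le C.
\end{equation}
On an interval of $\mathcal P_{j-1}$ with left endpoint $s$, set $w_j=b^j(s,z(s))$. The second process is the stream seen at scale $j$,
\[
V_j=e+\sum_{i>j}w_i .
\]
Both $M_j$ and $V_j$ are constant on the intervals of $\mathcal P_j$. We have $V_N=e$, $V_{j-1}=V_j+w_j$ and $|w_j|\le C/N$. By \eqref{l3} and \eqref{split},
\begin{equation}\label{freeze}
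b^j(t,z(t))=w_j+o(1/N),\qquad b(t,z(t))=V_0+o(1).
\end{equation}

Define measures on the space of pairs $(V,M)\in\R^2\times\R^2$ by
\[
\int\phi\,d\mu_n=\langle\phi(V_0,M_0)\rangle,\qquad\int\phi\,d\nu_n=\sum_{j=1}^N\big\langle|w_j|\,\phi(V_j,M_j)\big\rangle .
\]
Their masses and supports are bounded. Pass to any subsequence along which $\mu_n\rightharpoonup\mu$ and $\nu_n\rightharpoonup\nu$. By \eqref{freeze}, it is enough to prove that $V\in[1,\infty)e$ for $\mu$-almost every $(V,M)$.

\begin{lemma}\label{drift}
For $\mu$-almost every $(V,M)$, the vector $M$ is the drift of an invariant probability measure of $u_V$. For $\nu$-almost every $(V,M)$, it is the drift of an absolutely continuous one.
\end{lemma}

\begin{proof}
\textbf{Step 1. The measure $\mu$.} If $(V,M)\in\operatorname{supp}\mu$, there are intervals of $\mathcal P_0$ on which $(V_0,M_0)\to(V,M)$. Their lengths tend to infinity, and on them $\dot z=u_V(z)+o(1)$. Any limit of the empirical measures of $z(t)$ on $\overline Q$ is invariant and has drift $M$.

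\textbf{Step 2. Active layers.} Fix $c>0$. Call a pair $(j,I)$ with $I\in\mathcal P_j$ \emph{active} if, on $I$,
\[
\mathbb E_j|w_j|\ge c/N\qquad\text{and}\qquad\mathbb E_j|M_{j-1}-M_j|\le1/n .
\]
The pairs which violate the first condition contribute at most $c$ to the mass of $\nu_n$. By \eqref{orth}, those which violate the second contribute at most $Cn^2/N=o(1)$. So, apart from a mass at most $c$, the measure $\nu$ is carried by the compact set of limits of $(V_j,M_j)$ along sequences of active pairs. As $c$ is arbitrary, it suffices to treat one such limit $(V,M)$.

\textbf{Step 3. The distribution of an active layer.} Along this sequence write $r=r_j$, and define measures $\sigma_n$ on $\overline Q\times\R^2$ by
\[
\int\phi(p,\xi)\,d\sigma_n=\frac1{\tau_jr^2}\int_I\int_{A_j}\phi\Big(\Phi_ta,\ \frac{\Phi_ta-z(t)}r\Big)\,da\,dt .
\]
Their masses are bounded. Let $\sigma$ be a vague limit.

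By \eqref{l1}, \eqref{freeze} and the first condition of activity, $\sigma_n(\overline Q\times\overline B_R)$ is bounded below for some $R=R(c)$. Hence $\sigma\neq0$. Since $\Phi_t$ preserves area, for continuous $\phi\ge0$ of compact support we have
\[
\int\phi\,d\sigma_n\le\sup_{\zeta\in\R^2}\frac1{r^2}\int_D\phi\Big(p,\frac{p-\zeta}r\Big)dp\longrightarrow\int_{Q\times\R^2}\phi\,dp\,d\xi .
\]
So $\sigma$ is a nonzero, finite, absolutely continuous measure.

\textbf{Step 4. Invariance and drift.} Let $t\in I$ and $|p-z(t)|\le Rr$, with $R$ fixed. For $i>j$, \eqref{l3} gives $b^i(t,p)=w_i+o(1/N)$. Since $b^j=o(1)$, we obtain
\[
v(t,p)=u_V(p)+o(1)+O\Big(\sum_{i<j}|b^i(t,p)|\Big).
\]
By \eqref{l2}, the integral of the last term over $\Phi_t(A_j)$ is at most $Cr^2/n^2$. We may therefore replace $v$ by $u_V$ when testing $\sigma_n$ against functions of compact support.

Let $\phi(p,\xi)$ be smooth with compact support. Differentiate $r^{-2}\int_{A_j}\phi\,da$ in time and average over $I$. The derivatives in $\xi$ carry a factor $1/r$, so in the limit
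\begin{equation}\label{inv}
\int u_V(p)\cdot\nabla_p\phi\,d\sigma=0 .
\end{equation}

Next let $\phi=\phi(\xi)$, and repeat the computation after multiplying by $r$. Since $r/\tau_j\to0$,
\[
\frac1{\tau_jr^2}\int_I\int_{A_j}\big(v(t,\Phi_ta)-\dot z(t)\big)\cdot\nabla\phi\Big(\frac{\Phi_ta-z(t)}r\Big)\,da\,dt=o(1).
\]
The coefficient $r^{-2}\int_{A_j}\nabla\phi\,da$ of $\dot z$ is bounded, and is Lipschitz in time with constant $C/r$. It varies by $O(1/n)$ on each interval of $\mathcal P_{j-1}$. So $\dot z$ may be replaced by $M_{j-1}$, and then by $M_j$ because of the second condition of activity. Thus
\begin{equation}\label{flux}
\int(u_V(p)-M)\cdot\nabla\phi(\xi)\,d\sigma=0 .
\end{equation}

As $\sigma$ is finite, a cutoff $\chi(\xi/R)$ with $R\to\infty$ allows us to take $\phi=\phi(p)$ in \eqref{inv} and $\phi$ linear in \eqref{flux}. Hence the normalized marginal of $\sigma$ on $\overline Q$ is invariant and has drift $M$.
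\end{proof}

\begin{lemma}\label{tele}
Let $F(V,M)$ be of class $C^1$ and affine in $M$, with $F(e,\cdot)=0$. Then
\[
\Big|\int F\,d\mu\Big|\le\int|\nabla_VF|\,d\nu .
\]
\end{lemma}

\begin{proof}
Since $F$ is affine in $M$ and $V_j$ is constant on the intervals of $\mathcal P_j$, we have $\langle F(V_j,M_j)\rangle=\langle F(V_j,M_{j-1})\rangle$. Also $F(V_N,M_N)=0$. Summing over $j$ gives
\[
\int F\,d\mu_n=\sum_{j=1}^N\big\langle F(V_j+w_j,M_{j-1})-F(V_j,M_{j-1})\big\rangle .
\]
The absolute value of the right side is at most
\[
\int|\nabla_VF|\,d\nu_n+\frac CN\sum_j\langle|M_{j-1}-M_j|\rangle+o(1).
\]
The middle term is $O(N^{-1/2})$ by \eqref{orth}.
\end{proof}

\subsection{The stream cannot be shielded}
\begin{proof}[Proof of Proposition~\ref{wind}]
Let $\ell=[0,\infty)e$. By Lemmas~\ref{drift} and~\ref{pot}(1), we have $M=\lambda V$ with $0\le\lambda\le C$ almost everywhere for both $\mu$ and $\nu$. For $\nu$ we also have $\lambda>0$. When $V=0$ the drift is zero, and we put $\lambda=1$.

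\textbf{Step 1. The particle moves in the direction $e$.} Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Take
\[
F(V,M)=\chi\Big(\frac{|V|}\delta\Big)\,M\cdot\Big(\frac V{|V|}-e\Big).
\]
The gradient in $V$ of $M\cdot V/|V|$ vanishes where $M$ is parallel to $V$. So $|\nabla_VF|\le C\mathbf 1_{\{\delta\le|V|\le2\delta\}}$ almost everywhere for $\nu$. Since $\nu$ is finite, Lemma~\ref{tele} with $\delta\to0$ gives
\[
\int\lambda\,(|V|-V\cdot e)\,d\mu=0 .
\]
Hence $M\in\ell$ almost everywhere for $\mu$.

\textbf{Step 2. The stream keeps its direction.} The function $\dist(\cdot,\ell)$ is convex. By Jensen's inequality and $|w_j|\le C/N$,
\[
\int\dist(M,\ell)\,d\nu_n\le C\langle\dist(M_0,\ell)\rangle\to0 .
\]
So $M\in\ell$ almost everywhere for $\nu$. Since $\lambda>0$, also $V\in\ell$. The slope of $e$ is irrational, and Lemma~\ref{pot}(2) gives
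\begin{equation}\label{MV}
M=V\in\ell\qquad\nu\text{-almost everywhere}.
\end{equation}
Now apply Lemma~\ref{tele} to $F=\dist(V,\ell)^2$. It shows that $V\in\ell$ almost everywhere for $\mu$. By Lemma~\ref{pot}(2), $\lambda\le1$ almost everywhere for $\mu$.

\textbf{Step 3. The stream keeps its strength.} Let $h(V)=(1-V\cdot e)_+^3$ and
\[
F(V,M)=h(V)+(M-V)\cdot\nabla h(V).
\]
Then $\nabla_VF=D^2h(V)(M-V)$, which vanishes $\nu$-almost everywhere by \eqref{MV}. Hence $\int F\,d\mu=0$. For $V\in\ell$ we have $V\cdot\nabla h\le0$. So, almost everywhere for $\mu$,
\[
F=h+(\lambda-1)V\cdot\nabla h\ge h\ge0 .
\]
It follows that $h(V)=0$, that is, $V\in[1,\infty)e$, almost everywhere for $\mu$. This is what we had to prove.
\end{proof}

\section{Loss of compactness in the half-plane and the channel}\label{s4}
In both domains there is a unique Yudovich solution, and its velocity is bounded uniformly in time. For the channel with a background shear, see \cite[Section 2]{GL}. We write $x(t,a)$ for the first component of $\Phi_t(a)$.

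\begin{lemma}\label{speed}
Suppose that $\{\omega(t,\cdot+X(t)e_1)\}_{t\ge0}$ is precompact in $L^2$. Let $B$ be a bounded set of positive area such that $|\omega(t)|\ge c>0$ on $\Phi_t(B)$ for all $t$. Then $\int_B|x(t,a)-X(t)|\,da=o(t)$. In particular,
\begin{equation}\label{mean}
\frac{X(t)}t=\frac1t\int_0^t\frac1{|B|}\int_{\Phi_s(B)}v_1\,dz\,ds+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Precompactness implies that the area of $\{a\in B:|x(t,a)-X(t)|>R\}$ tends to zero as $R\to\infty$, uniformly in $t$. Particles have bounded speed, so $|X(t)|\le C(1+t)$. Hence $|x(t,a)-X(t)|/t$ is bounded on $B$ for $t\ge1$, and it tends to zero in measure.
\end{proof}

\begin{proof}[Proof of Part (i) of Theorem~\ref{second}]
Suppose that the orbit is precompact modulo translations. Since $\{\omega_0\ne0\}$ has infinite area, Lemma~\ref{speed} applies to sets $B$ of arbitrarily large area. We have $\|v(t)\|_{L^4}\le C\|\omega_0\|_{L^{4/3}}$, so the inner average in \eqref{mean} is $O(|B|^{-1/4})$. Thus $X(t)=o(t)$.

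The sets $B$ exhaust $\{\omega_0\ne0\}$. Lemma~\ref{speed} and dominated convergence therefore give
\begin{equation}\label{vir}
\frac1t\int_0^t\!\!\int\omega\,v_1\,dz\,ds=\int\omega_0(a)\,\frac{x(t,a)-a_1}t\,da\to0 .
\end{equation}

We now use the symmetrization which is standard for the center of vorticity in a half-plane; compare \cite{ILL}. Let $P_y(x)=y/(\pi(x^2+y^2))$. The velocity on the wall is $v_1(x,0)=\int P_{y'}(x-x')\,\omega(z')\,dz'$. In $\int\omega v_1$ the free-space kernel cancels by antisymmetry, and only the image term remains. Since $P_y*P_{y'}=P_{y+y'}$,
\[
\int\omega\,v_1\,dz=\frac12\iint P_{y+y'}(x-x')\,\omega(z)\omega(z')\,dz\,dz'=\frac12\int_\R v_1(x,0)^2\,dx .
\]
This holds for vorticity of either sign. By \eqref{vir}, the wall velocity tends to zero in $L^2(\R)$ along some sequence $t_k\to\infty$.

Along a subsequence, the translates of $\omega(t_k)$ converge in $L^2$. They are equimeasurable with $\omega_0$, so they also converge in $L^1$. The map from $\omega$ to its wall velocity is continuous from $L^1$ to $L^1(\R)$ and preserves the integral. The limit therefore has a wall velocity which vanishes and has integral $\int\omega_0\neq0$. This is a contradiction.

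Finally, the conditions $\int\omega_0\ne0$ and $|\{\omega_0\ne0\}|>l$ define open dense subsets of $L^1\cap L^\infty$, for each $l$.
\end{proof}

\begin{proof}[Proof of Part (ii) of Theorem~\ref{second}]
Suppose that the translates by $X(t)$ are precompact. Then $\|\omega(t)\|_{L^2}\le H$ for some $H$. There are bounded sets $B\subset\{q_0\ge q_++c\}$, with $c=c(B)>0$, of arbitrarily large area. Since $q$ is transported,
\[
\omega(t)\ge c+\big(q_++U'(y)\big)\ge c\qquad\text{on }\Phi_t(B).
\]
Fix $\varepsilon>0$. On the set where $\dist(U(y),I_+)\ge\varepsilon$, we have $q_++U'(y)\ge\gamma$ for some $\gamma>0$. The part of $\Phi_t(B)$ in this set has area at most $H^2/\gamma^2$. Also $\|v-Ue_1\|_{L^2}\le CH$. So if $|B|$ is large, the inner average in \eqref{mean} stays within $2\varepsilon$ of the interval $I_+$.

It follows that $\dist(X(t)/t,I_+)\to0$. In the same way $\dist(X(t)/t,I_-)\to0$. This is impossible if $I_+\cap I_-=\emptyset$. If $U>0$, it is impossible for $X\equiv0$.

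It remains to prove genericity. The condition $|\{q_0>q_+\}|>l$ is open. To see that it is dense, note that the set where $|\omega_0|<\varepsilon/2$ and $-U'>q_+-\varepsilon/2$ has infinite area. Add $\varepsilon$ to $\omega_0$ on a subset of area $l+1$, and let $\varepsilon\to0$. The condition involving $q_-$ is treated in the same way.
\end{proof}

\appendix
\section{The Biot--Savart law in the perforated plane}\label{aA}
Set $\kappa_\delta(w)=\delta/(|w|(|w|+\delta))$. This function is increasing and subadditive in $\delta$. By the homogeneity of $K$,
\begin{equation}\label{kernel}
|K(p)-K(p')|\le C\big(\kappa_\delta(p)+\kappa_\delta(p')\big)\qquad\text{if }|p-p'|\le\delta .
\end{equation}
A computation in polar coordinates gives
\begin{equation}\label{knorm}
\|\kappa_\delta\|_{L^{4/3}(|w|<1)}+\|\kappa_\delta\|_{L^2(|w|>1)}\le Cm(\delta).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{BS}]
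Estimates \eqref{kernel} and \eqref{knorm} show that \eqref{bdef} converges and give the second bound in \eqref{two}. By Plancherel's theorem, $\|\nabla b\|_{L^2}\le C\|\omega\|_{L^2}$. We construct $v$ by a two-scale expansion, as in periodic homogenization \cite{BLP}.

Let $\mathcal S$ be the space of compactly supported functions in $H^1(\R^2)$ which are constant on each obstacle. The conditions that $\curl v=\omega$ and that all circulations vanish read
\begin{equation}\label{weak}
\int v\cdot\nabla^\perp\zeta=-\int\omega\zeta\qquad\text{for all }\zeta\in\mathcal S .
\end{equation}
Mollifying the indicator functions of the unit squares gives a partition of unity $\{\eta_k\}_{k\in\Z^2}\subset\mathcal S$. All cutoffs below are of the form $\sum_k\chi(k/R)\eta_k$, and so belong to $\mathcal S$.

\textbf{Step 1. An approximate field.} Write $b=\nabla^\perp\psi$ and $\Psi_V=-|Q|V^\perp\cdot z+\chi_V$, with $\chi_V$ periodic. Let $W_k$ be the mean of $b$ on $B(k,2)$. Let $\psi_k=c_k-W_k^\perp\cdot z$ be the affine function with the same mean as $\psi$ on that ball. The function $\sum_k\eta_k(|Q|\psi_k+\chi_{W_k})$ is constant on each obstacle. Let $v^{\rm app}$ be its skew gradient. Since $\sum\nabla\eta_k=0$,
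\[
v^{\rm app}-u_b=\sum_k\eta_k\,u_{W_k-b}+\sum_k\nabla^\perp\eta_k\,\big(|Q|(\psi_k-\psi)+\chi_{W_k-b}\big).
\]
By Poincar\'e's inequality, $\|v^{\rm app}-u_b\|_{L^2}\le C\|\nabla b\|_{L^2}$.

\textbf{Step 2. The correction.} Write $\Theta_V=\A V\cdot z+\sum_iV_is_i(z)$, and extend the periodic functions $s_i$ smoothly into the obstacles. For $\zeta\in\mathcal S$,
\[
\int_Du_b\cdot\nabla^\perp\zeta=\int_{\R^2}\Big(\A b+\sum_ib_i\nabla s_i\Big)\cdot\nabla^\perp\zeta=-\int\omega\zeta-\sum_i\int s_i\nabla b_i\cdot\nabla^\perp\zeta .
\]
So $v^{\rm app}$ satisfies \eqref{weak} up to an error of at most $C\|\omega\|_{L^2}\|\nabla\zeta\|_{L^2}$. The Riesz theorem, in the $L^2$ closure of $\nabla^\perp\mathcal S$, removes this error. We obtain a field $v$ which satisfies \eqref{weak} and $\|v-u_b\|_{L^2}\le C\|\omega\|_{L^2}$.

For $z_0\in\overline D$, the field $v-u_{b(z_0)}$ has $L^2$ norm at most $C\|\omega\|_*$ on $D\cap B(z_0,2)$. Its stream function has Laplacian $\omega$ and is constant on each obstacle. Local $W^{2,p}$ estimates give, for $p\ge4$,
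\[
\|v-u_{b(z_0)}\|_{W^{1,p}(D\cap B(z_0,1))}\le Cp\,(\|\omega\|_*+\|\omega\|_{L^p}).
\]
The case $p=4$ gives the first bound in \eqref{two}. Optimizing in $p$ gives the log-Lipschitz bound.

\textbf{Step 3. Identification of $\X$.} By \eqref{two} and linearity, the map $(b(0),\omega)\mapsto v$ is a homeomorphism onto a subset of $\X$. To see that it is onto, it suffices to show that an admissible irrotational field $\nabla^\perp\phi=o(|z|)$ equals some $u_V$.

Let $\partial$ and $\partial'$ denote differences under unit translations. The functions $\partial\phi$ and $\partial'\partial\phi$ are constant on obstacles, and their skew gradients satisfy \eqref{weak} with $\omega=0$. Start from $\int_{B_R}|\nabla\phi|^2=o(R^4)$ and apply Caccioppoli's inequality twice. This gives
\[
\int_{B_R}|\nabla\partial\phi|^2=o(R^2),\qquad\int_{B_R}|\nabla\partial'\partial\phi|^2=o(1).
\]
So $\nabla\partial\phi$ is periodic, and then it is zero. Hence $\nabla^\perp\phi$ is periodic. If $V$ is its average, then $\phi-\Psi_V$ is periodic, and it is constant by the energy identity.
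\end{proof}

\section{The Cauchy problem}\label{aB}
For Yudovich solutions with unbounded velocity in the whole plane, see \cite{CK}. The following estimate is what we need in $D$. We write $[z]=(1+|z|)^{1/2}$.

\begin{lemma}\label{disp}
Let $\Phi$ be an area-preserving bijection of $D$ such that $|\Phi a-a|\le d\min\{[a],[\Phi a]\}$. Then
\[
\int|K(z-\Phi a)-K(z-a)|\,|f(a)|\,da\le C\|f\|_*\,m(d)\,[z].
\]
\end{lemma}

\begin{proof}
By \eqref{kernel} and a change of variables, it suffices to bound $\int\kappa_{d[a]}(z-a)|\tilde f(a)|\,da$ for rearrangements $\tilde f$ of $f$. With $w=z-a$, subadditivity gives
\[
\kappa_{d[a]}(w)\le\kappa_{d[z]}(w)+\kappa_{d|w|^{1/2}}(w).
\]
The first term is at most $[z]\kappa_d(w)$. The second is at most $\kappa_d(w)$ for $|w|<1$. The substitution $s=|w|^{1/2}$ shows that its $L^2$ norm on $\{|w|>1\}$ is $\sqrt2\,\|\kappa_d\|_{L^2(|w|>1)}$. Now use \eqref{knorm}.
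\end{proof}

\begin{proof}[Proof of Proposition~\ref{WP}]
\textbf{Step 1. A priori bound.} Let $\Lambda=\sup_{t\le T,\,z}|v(t,z)|/[z]$, which is finite by \eqref{two}. Along a trajectory, $[\Phi_ta]$ is Lipschitz in time with constant $\Lambda$. So Lemma~\ref{disp} applies to $\Phi_t$ with $d=C(1+T\Lambda)^2$. By \eqref{law} and \eqref{two},
\[
\Lambda\le C_0+C_0\sqrt{\log(2+T\Lambda)},
\]
where $C_0$ depends only on a bound for $|b_0(0)|+\|\omega_0\|_{L^2}$. Hence $\Lambda\le C(T,C_0)$. In particular, $b(t,0)$ is bounded, and $v$ is locally log-Lipschitz with uniform constants.

\textbf{Step 2. Compactness.} Let $v^k$ be solutions with convergent data. By Step 1, along a subsequence the flows $\Phi^k$ and their inverses converge locally uniformly to area-preserving homeomorphisms $\Phi$ and $\Phi^{-1}$. For $f\in C_c(D)$, the functions $f\circ(\Phi_t^k)^{-1}$ converge in $L^2\cap L^4$, and the integrals $\int K(-\Phi_t^ka)f(a)\,da$ converge. Both limits are locally uniform in time.

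Approximate $\omega_0$ by such functions $f$ in the norm $\|\cdot\|_*$, and apply Lemma~\ref{disp} to the remainder. We find that $(b^k(t,0),\omega^k(t))$ converges in $\R^2\times L^2$, locally uniformly in time, and that the limit satisfies Definition~\ref{def} with the maps $\Phi_t$. The velocities converge locally uniformly by \eqref{two}. So $\Phi$ is the flow of the limit.

\textbf{Step 3. Existence.} Given $\varepsilon>0$, set $v^\varepsilon(t)=v_0$ for $t\le0$. Let $\Phi^\varepsilon$ be the flow of the delayed field $v^\varepsilon(t-\varepsilon)$. Define $v^\varepsilon(t)$ from $\Phi_t^\varepsilon$ by the formulas of Definition~\ref{def}, successively on intervals of length $\varepsilon$. Steps 1 and 2 apply without change, and give a solution as $\varepsilon\to0$.

\textbf{Step 4. Uniqueness.} We use a Lagrangian form of Yudovich's argument, in the manner of \cite{Lo}. Let $v$ and $\tilde v$ be solutions with the same datum, and let $\omega_0$ have compact support $E$. Put $\delta(t)=\|\Phi_t-\tilde\Phi_t\|_{L^2(E)}$.

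The function $\omega-\tilde\omega$ has compact support and zero mean. So $b-\tilde b=K*(\omega-\tilde\omega)$ lies in $L^2$, and hence so does $v-\tilde v=\nabla^\perp\zeta$. Test \eqref{weak} with a cutoff at radius $R$ of $\zeta$ minus its mean on the corresponding annulus, and let $R\to\infty$. This gives
\[
\|\nabla\zeta\|_{L^2}^2=-\int\omega_0\,(\zeta\circ\Phi_t-\zeta\circ\tilde\Phi_t)\le C\delta(t)\,\|\nabla\zeta\|_{L^2}.
\]
In the last step we used $|\zeta(p)-\zeta(p')|\le C|p-p'|\big(\mathcal M\nabla\zeta(p)+\mathcal M\nabla\zeta(p')\big)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. Together with the log-Lipschitz bound on a fixed ball and Jensen's inequality, we obtain $\delta'\le C\delta(1+|\log\delta|)$. Hence $\delta\equiv0$, and $v=\tilde v$.
\end{proof}

\end{document}
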